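# A short proof that piecewise linear systems without sliding have at most one limit cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona, Fernández-Sánchez and Novaes proved that a planar piecewise linear system with two zones separated by a line, and no sliding region, has at most one limit cycle. The cycle is hyperbolic, and the sign of an explicit number $\xi$ determines its stability. We give a short, self-contained proof of all these assertions. We fold the two halves of a periodic orbit into one half-plane, where they enclose equal areas, and compare their durations by a single dilation. The proof distinguishes neither the spectra nor the positions of the equilibria. We also restore a normalizing factor missing from the original formula for $\xi$.

## 1. Statement and context

Consider the system

$$
\dot{\mathbf x}=\begin{cases}A_L\mathbf x+\mathbf b_L,&x_1<0,\\ A_R\mathbf x+\mathbf b_R,&x_1>0,\end{cases}
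\qquad \mathbf x=(x_1,x_2)^{\mathsf T},
\tag{1}
$$

with $A_S=(a^S_{ij})$ and $\mathbf b_S=(b_1^S,b_2^S)^{\mathsf T}$ for $S\in\{L,R\}$. On the line $\Sigma=\{x_1=0\}$, the normal components of the two vector fields are $\ell_S(x_2)=a_{12}^Sx_2+b_1^S$. We assume that there is no sliding or escaping region:

$$
\ell_L(x_2)\,\ell_R(x_2)\ge 0\qquad\text{for all }x_2\in\mathbb R.
\tag{2}
$$

A *crossing periodic orbit* is a periodic orbit that meets $\Sigma$, and does so only where $\ell_L\ell_R>0$. As in [3], a *limit cycle* is an isolated crossing periodic orbit. (A periodic orbit that misses $\Sigma$ belongs to a linear centre and is never isolated.) A cycle is *hyperbolic* if its multiplier, the derivative of the return map, differs from $1$.

Put

$$
T_S=\operatorname{tr}A_S,\qquad D_S=\det A_S,\qquad a_S=a_{12}^Sb_2^S-a_{22}^Sb_1^S,
$$

$$
\xi=|a_{12}^L|\,a_RT_L-|a_{12}^R|\,a_LT_R .
$$

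**Theorem.** *Assume (2), and let $\Gamma$ be a crossing periodic orbit of (1).*

1. *If $\xi=0$, then $\Gamma$ is not isolated.*
2. *If $\xi\neq0$, then $\Gamma$ is the only crossing periodic orbit, and it is hyperbolic. It is asymptotically stable if $\xi<0$ and unstable if $\xi>0$.*

*In particular, (1) has at most one limit cycle. If it exists, it is hyperbolic, $\xi\ne0$, and the sign of $\xi$ determines its stability.*

This is the main theorem of Carmona, Fernández-Sánchez and Novaes [3], with one necessary correction. The arXiv version of [3] writes $\xi=a_RT_L-a_LT_R$, without the weights $|a_{12}^S|$. The two expressions have the same sign when $a_{12}^L=a_{12}^R$. This includes continuous systems and the Liénard canonical form, in which the proofs of [3] are carried out. In general, the reduction to that form multiplies $a_R$ by $a_{12}^L/a_{12}^R$; see [7] or [14, §1]. Section 5 shows that the stability criterion is false if this factor is dropped.

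### Earlier proofs

For continuous systems, uniqueness was conjectured by Lum and Chua [12] and proved by Freire, Ponce, Rodrigo and Torres [6]. Shorter treatments appear in [10] and [2]. Discontinuous systems were treated class by class; see [11, 13, 8] and the references in [3]. I know of two general arguments.

* **Carmona, Fernández-Sánchez and Novaes [3]** prove the full theorem. They import an integral characterization of the half-return maps and its expansions at $0$ and $\infty$. Under a genericity assumption, they locate the graphs of these maps relative to an auxiliary hyperbola, in four sign configurations. They remove the assumption by perturbation, and exclude non-hyperbolic cycles by a separate saddle-node argument.

* **Li, Chen and Chen [9]** obtain uniqueness for $D_LD_R\ne0$ from a theorem on nonsmooth Liénard systems, in the tradition of Coppel [4], Dumortier and Li [5], and Llibre, Ponce and Torres [11]. They fold the orbit, determine how the folded halves cross, and cut the orbit into eight arcs. The inner and outer arcs are estimated separately, the outer ones by a dilation with further subcases. Uniqueness then follows from a nonsmooth Poincaré–Bendixson theorem and a stability theorem for homoclinic loops.

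Recent preprints on systems with sliding give weaker conclusions for that larger class. Xu and Yu [14] obtain at most three cycles. Arakaki and Panazzolo [1] obtain multiplicity at most two for saddles and diagonalizable nodes, and refer to [3] for the case without sliding.

### What is new

The contribution is the proof. Folding, equal areas and comparison by dilation are ideas from [4, 5, 11, 9]. Two observations reduce them to a short argument for the whole theorem.

* We dilate an *entire* half-orbit *about the origin*. One differential identity, (6) below, then orders the coefficients, the heights and the durations of the two halves. We need not cut the orbit, find where the halves cross, or locate any equilibrium.
* The heights of the half-orbits form the solution set of two linear inequalities. Hence the return map is defined on an interval. This replaces both the classification of half-return maps and the Poincaré–Bendixson argument.

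We use only calculus and basic facts on linear differential equations. No result from the references is assumed, and singular matrices need no separate treatment.

## 2. Arches

Fix real numbers $T,D,\alpha$ and consider

$$
\ddot x=T\dot x-Dx+\alpha .
\tag{3}
$$

An *arch* is a solution on an interval $[0,\tau]$, up to translation of time, such that

$$
x(0)=x(\tau)=0,\qquad x>0\ \text{ on }(0,\tau),\qquad \dot x(0)=q>0,\qquad \dot x(\tau)=-p<0 .
$$

We call $(q,p)$ its *end speeds*, $\tau$ its *duration*, and $\max x$ its *height*.

Multiplying (3) by $2\dot x$ and integrating gives the energy identity

$$
\dot x(t_1)^2-\dot x(t_0)^2=2T\int_{t_0}^{t_1}\dot x^2\,dt
\qquad\text{whenever }x(t_0)=x(t_1).
\tag{4}
$$

The following facts are known (compare [14, §2]). We prove them without reference to eigenvalues.

**Lemma 1.**

(a) *On an arch, $\dot x$ vanishes exactly once.*

(b) *The initial speeds $q$ of the arches of (3) form an interval $I$, possibly empty.*

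(c) *The interval $I$ is open, $p$ is a smooth function of $q\in I$, and $dp/dq=(q/p)\,e^{T\tau}$.*

*Proof.* (a) The function $\dot x$ is a nonzero solution of $\ddot w=T\dot w-Dw$, so its zeros are simple. If it has more than one, then $x$ has an interior local minimum $x(t_1)=m>0$, with $\ddot x(t_1)=\alpha-Dm>0$. Every critical point at level $m$ has this same second derivative, and so is a strict local minimum.

Let $t_0<t_1$ and $t_2>t_1$ be the first and last times at which $x=m$. They are not local minima, so $\dot x(t_0)\ne0$ and $\dot x(t_2)\ne0$. Now (4) on $[t_0,t_1]$ gives $T<0$, while (4) on $[t_1,t_2]$ gives $T>0$. This is a contradiction.

(b) Let $\varphi$ solve $\ddot\varphi=T\dot\varphi-D\varphi+1$ with $\varphi(0)=\dot\varphi(0)=0$. The solution of (3) with $x(0)=h$ and $\dot x(0)=0$ is

$$
x_h=h-(Dh-\alpha)\,\varphi .
$$

Let $(t_-,t_+)$ be the largest open interval around $0$ on which $\dot\varphi$ vanishes only at $0$. Since $\ddot\varphi(0)=1$, the function $\varphi$ decreases on $(t_-,0]$ and increases on $[0,t_+)$. Let $M\in(0,\infty]$ be the smaller of its limits at $t_-$ and $t_+$.

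By (a), an arch of height $h>0$ exists exactly when $x_h$ vanishes in both $(t_-,0)$ and $(0,t_+)$. Thus the possible heights are the solutions of

$$
h>0,\qquad Dh-\alpha>h/M,
$$

where $h/\infty=0$. They form an interval. The two zeros of $x_h$ are simple, so the initial speed depends continuously on $h$. Hence $I$ is an interval.

(c) Let $x(t;q)$ be the solution with $x(0)=0$ and $\dot x(0)=q$. Both zeros of an arch are simple, so the implicit function theorem shows that $I$ is open and that $\tau$ and $p$ are smooth in $q$.

The functions $\dot x$ and $z=\partial x/\partial q$ both solve $\ddot w=T\dot w-Dw$, so their Wronskian is $\dot x\dot z-\ddot xz=qe^{Tt}$. Differentiating $x(\tau;q)=0$ and $\dot x(\tau;q)=-p$ with respect to $q$ gives, at $t=\tau$,

$$
z=p\,\frac{d\tau}{dq},\qquad \dot z+\ddot x\,\frac{d\tau}{dq}=-\frac{dp}{dq}.
$$

Substituting into the Wronskian gives $p\,dp/dq=qe^{T\tau}$. ∎

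## 3. Comparing two arches

**Lemma 2.** *For $i=1,2$, let $u_i(s)$ be an arch, of duration $\sigma_i$, of*

$$
u''=u'+f_i(u),\qquad f_i(u)=\beta_i-d_iu .
$$

*Suppose that the two arches have the same end speeds and that $f_1\not\equiv f_2$. Then*

$$
(\beta_1-\beta_2)(\sigma_1-\sigma_2)<0 .
$$

*Proof.* Let $h_i$ be the height of $u_i$. By Lemma 1(a), the curve $(u_i,u_i')$ consists of an upper graph $v_i^+(u)$ and a lower graph $v_i^-(u)$ over $[0,h_i]$. Both vanish only at $h_i$, and on $[0,h_i)$ both satisfy $v\,dv/du=v+f_i(u)$. The area between the graphs and the duration are

$$
\mathcal A_i=\int_0^{h_i}\bigl(|v_i^+|+|v_i^-|\bigr)\,du,
\qquad
\sigma_i=\int_0^{h_i}\Bigl(\frac1{|v_i^+|}+\frac1{|v_i^-|}\Bigr)\,du .
\tag{5}
$$

By (4) with $T=1$, we have $\mathcal A_i=\int_0^{\sigma_i}(u_i')^2\,ds=(p^2-q^2)/2$, where $(q,p)$ are the common end speeds. So $\mathcal A_1=\mathcal A_2$.

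*A comparison identity.* Let $h=\min(h_1,h_2)$, and let $v_1,v_2$ denote either the two upper graphs or the two lower graphs. On $[0,h]$ put

$$
\rho(u)=\exp\Bigl(-\int_0^u\frac{2\,dr}{v_1(r)+v_2(r)}\Bigr),
\qquad
E=\rho\,(v_1^2-v_2^2).
$$

We have $1/|v_1+v_2|\le1/|v_1|$, which is integrable by (5). So $\rho$ is positive and continuous on the closed interval $[0,h]$, and $E$ is continuous there. Since

$$
\frac{d}{du}(v_1^2-v_2^2)=2(v_1-v_2)+2(f_1-f_2),
$$

we obtain

$$
\frac{dE}{du}=2\rho\,(f_1-f_2)\qquad\text{on }(0,h).
\tag{6}
$$

The derivation of (6) did not use the equality of the end speeds.

*Step 1: $f_1-f_2$ has a positive zero.* Otherwise we may assume, by symmetry, that $f_1>f_2$ on $(0,\infty)$. Since $E(0)=0$, identity (6) gives $|v_1^\pm|>|v_2^\pm|$ on $(0,h]$. In particular $v_1^\pm(h)\ne0$, so $h_1>h=h_2$. Then (5) gives $\mathcal A_1>\mathcal A_2$, a contradiction.

Thus $\beta_1-\beta_2$ is a positive multiple of $d_1-d_2$, and neither is zero because $f_1\not\equiv f_2$. Label the arches so that

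$$
\beta_1>\beta_2,\qquad d_1>d_2 .
$$

*Step 2: $\sigma_1<\sigma_2$.* Let $\mu=\max(1,h_2/h_1)$ and $\tilde u=\mu u_1$. This is an arch of

$$
u''=u'+\tilde f(u),\qquad \tilde f(u)=\mu\beta_1-d_1u .
$$

It has duration $\sigma_1$, area $\mu^2\mathcal A_1$, and height $\mu h_1\ge h_2$. Call its graphs $\tilde v^\pm$, and form $E$ on $[0,h_2]$ for the pair $(\tilde u,u_2)$. Then $E(0)\ge0$ because $\mu\ge1$, and $E(h_2)\ge0$ because $v_2(h_2)=0$.

The function $\tilde f-f_2$ is strictly decreasing, because $d_1>d_2$. Fix $u\in(0,h_2)$ and apply (6).

* If $\tilde f(u)\ge f_2(u)$, then $E$ is strictly increasing on $[0,u]$, so $E(u)>E(0)\ge0$.
* If $\tilde f(u)<f_2(u)$, then $E$ is strictly decreasing on $[u,h_2]$, so $E(u)>E(h_2)\ge0$.

Therefore

$$
|\tilde v^\pm|>|v_2^\pm|\qquad\text{on }(0,h_2).
\tag{7}
$$

By (7) and the area formula in (5), $\mu^2\mathcal A_1>\mathcal A_2=\mathcal A_1$. Hence $\mu>1$, which means that $\mu=h_2/h_1$ and that $\tilde u$ has height exactly $h_2$. Now (7) and the duration formula in (5) give $\sigma_1<\sigma_2$. ∎

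## 4. Proof of the Theorem

**Reduction.** The orbit $\Gamma$ crosses $\Sigma$ in both directions, so the affine functions $\ell_L$ and $\ell_R$ each take both signs. By (2) they are positive multiples of one another. Thus $a_{12}^S\ne0$ and $\ell_L/|a_{12}^L|=\ell_R/|a_{12}^R|$.

On side $S$, use the coordinates

$$
x=\frac{x_1}{|a_{12}^S|},\qquad
\dot x=\frac{a_{11}^Sx_1+\ell_S(x_2)}{|a_{12}^S|}.
$$

These invertible affine changes preserve the two half-planes and agree on $\Sigma$. Differentiating once more and eliminating $x_2$ turns (1) into

$$
\ddot x=T_S\dot x-D_Sx+\alpha_S,\qquad \alpha_S=\frac{a_S}{|a_{12}^S|}.
\tag{8}
$$

Here $S=L$ for $x<0$ and $S=R$ for $x>0$, and $\dot x$ is continuous at crossings. The number $\xi$ is a positive multiple of

$$
\xi_0=\alpha_RT_L-\alpha_LT_R .
$$

The reflection $x\mapsto-x$ exchanges $L$ and $R$ and changes the signs of the $\alpha_S$, so it preserves $\xi_0$. We may therefore assume that $T_R\ge T_L$.

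**The return map.** An excursion into $x>0$ is an arch with parameters $(T_R,D_R,\alpha_R)$. For an excursion into $x<0$, the function $-x$ is an arch with parameters $(T_L,D_L,-\alpha_L)$. Let $P_R$ and $P_L$ be the corresponding maps from initial to final speed. By Lemma 1 they are smooth increasing maps defined on open intervals.

Hence the return map $P=P_L\circ P_R$ of the half-line $\{x=0,\ \dot x>0\}$ is increasing, and its domain is an open interval $J$. Periodic points of an increasing map are fixed. So the crossing periodic orbits correspond bijectively to the fixed points of $P$.

Let $q$ be any fixed point, let $p=P_R(q)$, and let $\tau_R,\tau_L$ be the durations of the two excursions. By Lemma 1(c),

$$
P'(q)=\frac qp\,e^{T_R\tau_R}\cdot\frac pq\,e^{T_L\tau_L}=e^{T_R\tau_R+T_L\tau_L}.
\tag{9}
$$

By (4), both $T_R$ and $-T_L$ have the sign of $p^2-q^2$. If $T_R=T_L=0$, then $\xi=0$, and (4) shows that $P$ is the identity. In that case $\Gamma$ is not isolated, as the Theorem asserts. From now on, $T_R>0>T_L$.

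**Folding.** On the excursion into side $S$, put

$$
u_S(s)=T_S\,x(s/T_S).
$$

Then $u_S\ge0$ and $u_S'=\dot x$, and (8) becomes

$$
u_S''=u_S'+\beta_S-d_Su_S,\qquad
\beta_S=\frac{\alpha_S}{T_S},\quad d_S=\frac{D_S}{T_S^2}.
\tag{10}
$$

On the right, the velocity runs from $q$ to $-p$. On the left it runs from $-p$ to $q$, but the substitution reverses time because $T_L<0$. So $u_R$ and $u_L$ are arches with the same end speeds $(q,p)$. Their durations are $\sigma_R=T_R\tau_R$ and $\sigma_L=-T_L\tau_L$. By (9) and the definition of $\xi_0$,

$$
P'(q)=e^{\sigma_R-\sigma_L},\qquad \xi_0=|T_LT_R|\,(\beta_L-\beta_R).
\tag{11}
$$

**Conclusion.** Suppose first that the two equations (10) coincide. Then $\xi=0$. Every right excursion folds to an arch of the common equation, and this arch unfolds to a left excursion that closes the orbit. So $P$ is the identity and $\Gamma$ is not isolated.

Suppose now that the two equations (10) differ. Lemma 2 and (11) give $\xi\ne0$ and

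$$
\operatorname{sign}\bigl(P'(q)-1\bigr)=\operatorname{sign}\xi
\qquad\text{at every fixed point }q\text{ of }P .
$$

Since $P'>0$, every crossing periodic orbit is hyperbolic, asymptotically stable if $\xi<0$, and unstable if $\xi>0$.

Finally, the zeros of $P(q)-q$ in the interval $J$ are all simple. If there were two, there would be two consecutive ones, and the derivative would have opposite signs at them. This contradicts the last display, so $\Gamma$ is the only crossing periodic orbit. ∎

## 5. Sharpness, and the weights in $\xi$

Consider

$$
\begin{cases}\dot x_1=-3x_1-2x_2\\ \dot x_2=x_1-40\end{cases}\quad(x_1<0),
\qquad\qquad
\begin{cases}\dot x_1=x_1-x_2\\ \dot x_2=-2x_1+14\end{cases}\quad(x_1>0).
$$

Here $\ell_L\ell_R=2x_2^2$, so there is no sliding. The parameters are $(T_L,D_L,a_L)=(-3,2,80)$ and $(T_R,D_R,a_R)=(1,-2,-14)$. Equation (8) reads

$$
\ddot x=-3\dot x-2x+40\quad(x<0),\qquad\qquad \ddot x=\dot x+2x-14\quad(x>0).
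$$

It has a periodic orbit made of the two excursions

$$
\begin{aligned}
x&=7-e^{2t}-6e^{-t}=e^{-t}(e^t-1)(2-e^t)(e^t+3), && 0\le t\le\log2,\\
x&=20-45e^{-t}+25e^{-2t}=5(e^{-t}-1)(5e^{-t}-4), && 0\le t\le\log\tfrac54 .
\end{aligned}
$$

The velocity runs from $4$ to $-5$ on the first and from $-5$ to $4$ on the second. By (9), the multiplier is $2\cdot(4/5)^3=128/125>1$. This orbit is therefore an unstable limit cycle, and the bound of one cycle is attained.

In agreement with the Theorem, $\xi=2\cdot42-80=4>0$. The unweighted expression $a_RT_L-a_LT_R=42-80$ is negative and would predict stability. So the weights cannot be omitted for a general system (1).
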